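\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{STATIONARITY ACROSS THE CHAOS-TO-CHAOS TRANSITION IN THRESHOLD MODELS OF LASER DROPLET GENERATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a chaotic system that switches at a threshold can be nonstationary over a whole range of threshold values. Such a phase has been reported in laser droplet generation, between spontaneous and forced dripping. We consider maps of any dimension with two smooth branches, where the branch is selected by comparing a H\"older function of the state with the detachment pulse power. We prove that, outside a set of powers of Hausdorff dimension zero, almost every bounded orbit is stationary if its finite-window Lyapunov exponents keep their signs and stay away from zero on nearly all long windows. The orbit is then described by an ergodic physical measure, and its full Lyapunov spectrum exists and equals that of the measure. The condition on the windows is also necessary for this kind of stationarity with nonzero exponents. We assume no uniform hyperbolicity, dominated splitting, transversality, complexity bound or slow recurrence to the threshold. An example shows that exceptional powers do occur. Thus switching between chaotic states with the same sign pattern of exponents can produce nonstationary powers, but never an interval of them.
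\end{abstract}

\section{Introduction}

Chaos theory describes irregular motion by long-time averages, and it is useful for a physical process only if these averages exist. Determinism does not guarantee this \cite{takens}, and neither do nonzero Lyapunov exponents \cite{nonexist}. For smooth systems, physical measures have been obtained from additional information on the tangent dynamics, such as regularity of orbits \cite{tsujii91}, a dominated splitting \cite{abv} or effective hyperbolicity \cite{cdp}, and from $C^\infty$ smoothness combined with conditions on the exponents \cite{burguet,bob}. Many technical processes, however, contain a threshold, and discontinuities can destroy the usual statistical description even for uniformly expanding maps \cite{tsujii00,buzzi}. The theory therefore places hypotheses on the discontinuity itself. Examples are bounds on the mass near it \cite{ks,pesin}, slow recurrence to it \cite{abv}, and uniform hyperbolicity with transversality and complexity conditions \cite{chernov,dl,bg}. Results for typical systems are known for piecewise expanding maps \cite{cowieson} and piecewise contractions \cite{gp}, including exceptional sets of dimension zero for affine interval contractions \cite{gaivao}.

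Laser droplet generation is such a threshold process. Laser pulses melt the tip of a wire, and a second pulse of power $P$ helps the pendant droplet to detach. Following their study of spontaneous dripping \cite{kpg10}, Krese, Perc and Govekar \cite{kpg11} found chaos at $P=0$ and $P=8$~kW, with largest Lyapunov exponents of $3.2$ and $9.2$~s$^{-1}$. At $5$~kW their recurrence statistics jumped between the values for these two states (see also \cite{kg}). They concluded that the transition passes through a nonstationary phase, for which they did not compute exponents. A finite record cannot decide whether averages fail to converge or merely converge slowly.

In this paper we settle this question for threshold models whose windowed exponents keep their signs. For all powers outside a set of dimension zero, almost every such orbit is stationary and has a Lyapunov spectrum. The only dynamical hypothesis concerns the output of the standard QR algorithm \cite{benettin} along the orbit. Slow recurrence to the threshold is proved rather than assumed. To our knowledge this is the first such result for nonuniformly hyperbolic maps with discontinuities in arbitrary dimension. The main idea is that an orbit passing exponentially close to the threshold reveals many digits of $P$, which is possible for few values of $P$ only. To exploit it we borrow universal coding \cite{ryabko}, volume estimates in the manner of Bowen, Ruelle and Katok \cite{br,katok}, and the domination argument of Gray and Kieffer \cite{gk}.

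Section 2 introduces the models and states the result. Section 3 contains the proof and two examples, and Section 4 discusses what follows for the experiment.

\section{Model Setup}

We observe the process once per laser pulse, which removes the zero exponent belonging to the periodic drive. The state $x$ (mass, temperature, phase of undulation and so on) lies in a $d$-dimensional product $M$ of lines and circles, with Lebesgue measure $m$. Let $g(x)$ be the least power that detaches the droplet, so that $g\le0$ for droplets that fall by themselves. The next state is
\begin{equation}
F_c(x)=\begin{cases}f_1(x)&\text{if }g(x)\le c,\\ f_0(x)&\text{if }g(x)>c,\end{cases}
\end{equation}
with level $c=P$. We assume only that $f_0,f_1:M\to M$ are $C^2$ with invertible derivatives, and that $g$ is locally H\"older with exponent $\alpha\in(0,1]$. Dependence of the branches on $P$ is treated at the end of Section 3.

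Along an orbit $x_j=F_c^j(x)$ with branches $s_j\in\{0,1\}$, the QR algorithm computes
\begin{equation}\label{qr}
Df_{s_j}(x_j)\,Q_j=Q_{j+1}R_j ,
\end{equation}
where $Q_0$ is the identity, $Q_j$ is orthogonal, and $R_j$ is upper triangular with positive diagonal. The local and windowed exponents are
\[
\ell_i(j)=\ln (R_j)_{ii},\qquad \lambda_i(j,w)=\frac1w\sum_{l=j}^{j+w-1}\ell_i(l).
\]
Write $\overline{\rm d}(B)=\limsup_N N^{-1}\#(B\cap[0,N))$ for the upper density of a set of times. We call the orbit \emph{definite} if there are $\chi>0$ and signs $e_1,\dots,e_d$ such that
\begin{equation}\label{def}
\inf_w\ \overline{\rm d}\,\{j:\ \min_i e_i\lambda_i(j,w)<\chi\}=0 .
\end{equation}
This condition does not ask any average to converge. The windowed exponents may jump arbitrarily between the values for spontaneous and forced dripping, and they may have the wrong sign on rare windows.

The empirical measures of $x$ are $N^{-1}\sum_{j<N}\delta_{x_j}$. An invariant probability is \emph{physical} if it is their weak limit for a set of $x$ of positive volume. The \emph{spectrum} of $x$ consists of the limits of $n^{-1}\ln\sigma_i(DF_c^n(x))$, if they exist, where $\sigma_i$ are the singular values and $DF_c^n$ is the product of the branch derivatives.

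\begin{theorem}
There is a set $E\subset\mathbb R$ of Hausdorff dimension zero such that, for every $c\notin E$ and almost every $x$ with a bounded orbit, the following are equivalent.
\begin{itemize}
\item[(A)] The orbit of $x$ is definite.
\item[(B)] The empirical measures of $x$ converge to an ergodic invariant probability $\mu$ with $\mu\{g=c\}=0$. The spectrum of $x$ exists, equals that of $\mu$, and does not contain zero.
\end{itemize}
For almost every such $x$, the measure $\mu$ is physical and has as many positive exponents as there are plus signs among the $e_i$.
\end{theorem}

\section{Stationarity Analysis}

Besides the theorems of Birkhoff, Oseledets and Shannon--McMillan--Breiman, we use three standard facts. In the last two, $(A_j)$ is a bounded sequence of matrices with bounded inverses whose products have a spectrum.
\begin{itemize}
\item[(F1)] A finite family of integer intervals has a disjoint subfamily containing at least a third of the points of its union.
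\item[(F2)] For every initial frame, the averages of $(\ell_1,\dots,\ell_d)$ converge to a permutation of the spectrum. This is Lyapunov's theorem on regular triangular systems \cite{bp}.
\item[(F3)] A sequence of invertible matrices that differs from $(A_j)$ by exponentially decaying terms has the same spectrum. This is \cite[Theorem 4.1]{ruelle}, applied after changing finitely many terms.
\end{itemize}

To prove that (A) implies (B), we fix a closed ball $X\subset M$, a rational $\kappa>0$ and the signs $e_i$. Let $\mathcal D$ be the set of points whose orbit stays in $X$ and satisfies (\ref{def}) with $\chi=16\kappa$. Countably many such choices cover all bounded definite orbits, and $E$ will be the union of the corresponding exceptional sets. Let $X^+$ be the unit neighborhood of $X$, and $H$ the H\"older constant of $g$ on it. Constants $C$ may depend on these data, and constants $C_L$ also on an integer $L\ge1$.

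We begin by recording how hyperbolic an orbit is at each time. A \emph{marked segment} of length $n$ consists of a word $s_0\dots s_{n-1}$, points $x_0,\dots,x_n\in X$ with $x_{j+1}=f_{s_j}(x_j)$, frames obeying (\ref{qr}), and integers $k_j\ge0$ with $|k_{j+1}-k_j|\le1$, such that
\begin{equation}\label{marks}
e_i\sum_{a\le j<b}\ell_i(j)\ \ge\ 8\kappa(b-a)-\kappa k_l/d
\qquad(1\le i\le d,\ \ a\le l\le b).
\end{equation}
The word and the initial frame are arbitrary, so this notion does not involve $c$.

\begin{lemma}\label{l1}
The orbit of each $x\in\mathcal D$ carries marks, Borel in $x$, with $\overline{\rm d}\{j:k_j>L\}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\Delta(a,b)=\max_i[8\kappa(b-a)-e_i\sum_{a\le j<b}\ell_i(j)]$ and
\[
k_l=\Big\lceil\sup_{0\le a\le b}\big\{d\,\Delta(a,b)/\kappa-{\rm dist}(l,[a,b])\big\}\Big\rceil .
\]
If finite, these are marks. Let $\Gamma$ bound all $|\ell_i(j)|$, and let $B$ be the set of times in (\ref{def}) for a window length $w$. Summing the windowed exponents over $[a,b)$ gives
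\[
\Delta(a,b)\le-8\kappa(b-a)+(16\kappa+\Gamma)\,\#(B\cap[a,b))+2\Gamma w .
\]
Let $L\ge1+2d\Gamma w/\kappa$. If $k_l>L$, then $l$ lies in an interval in which $B$ has relative density at least $\rho=\kappa/(d(16\kappa+\Gamma))$. If $\overline{\rm d}(B)<\rho/2$ and $N$ is large, all such intervals meeting $[0,N]$ lie in $[0,2N]$. By (F1), $\overline{\rm d}\{k_l>L\}\le6\,\overline{\rm d}(B)/\rho$, which is as small as we please. In particular some mark is finite, and hence all are.
\end{proof}

Next we describe the orbits that stay near a marked segment $x$ of length $n$. Put
\[
\tau_j=\min(j,n-j),\qquad J(x)=\prod_{i:\,e_i=1}\ \prod_{j<n}(R_j)_{ii}.
\]
For $y\in M$, let $y_j$ be its orbit under the word of $x$. We call $y$ a \emph{companion} of $x$ if $|y_j-x_j|\le\delta_0e^{-\kappa k_j}$ for $0\le j\le n$, and we define the \emph{tube}
\[
T(x,\delta)=\{y:\ |y_j-x_j|\le\delta e^{-\kappa\tau_j}\text{ for }0\le j\le n\}.
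\]
An \emph{$L$-block} is a marked segment with $k_0,k_n\le L$. It satisfies $k_j\le L+\tau_j$, so its tubes of radius $\delta\le\delta_0e^{-\kappa L}$ consist of companions.

\begin{lemma}\label{l2}
For a sufficiently small constant $\delta_0$:

(a) Every companion satisfies $|y_j-x_j|\le Ce^{-2\kappa\tau_j}$.

(b) The companions of an $L$-block fill a volume of at most $C_L/J(x)$. For $\delta\le\delta_0e^{-\kappa L}$ we have $m(T(x,\delta))\ge c_{L,\delta}/J(x)$ with $c_{L,\delta}>0$.
\end{lemma}

\begin{proof}
The vectors $v_j=Q_j^{\sf T}(y_j-x_j)$ obey $v_{j+1}-R_jv_j=N_j(v_j)$, with $N_j(0)=0$ and $\|DN_j(v)\|\le C|v|$. As boundary data $\xi\in\mathbb R^d$ we take $v_0^i$ for $e_i=-1$ and $v_n^i$ for $e_i=1$. If $e_i=-1$, assign component $i$ of the $j$-th equation to time $j+1$. If $e_i=1$, divide it by $-(R_j)_{ii}$ and assign it to time $j$. The system becomes
\[
\mathcal Lv=\xi+\mathcal N(v),\qquad \mathcal L=\mathcal L_0+\mathcal U .
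\]
Here $\mathcal L_0$ acts on each component as a bidiagonal matrix with unit diagonal. The bounded part $\mathcal U$ couples each component only to higher ones, with time lag at most one. Hence $\det\mathcal L=1$ and
\[
\mathcal L^{-1}=\sum_{p=0}^{d-1}(-\mathcal L_0^{-1}\mathcal U)^p\mathcal L_0^{-1}.
\]
By (\ref{marks}), the block of $\mathcal L_0^{-1}$ at times $(j,l)$ has norm at most $e^{\kappa k_l/d-8\kappa|j-l|}$. Along a chain of at most $d$ such factors, starting at $l$ and of total length $t$, the marks are at most $k_l+t+d$. The chain therefore contributes at most $Ce^{\kappa k_l-7\kappa t}$. Summing over chains gives
\[
\|\mathcal L^{-1}(j,l)\|\le Ce^{\kappa k_l-4\kappa|j-l|}.
\]
For $G=\mathcal L^{-1}\mathcal N$ it follows that
\begin{equation}\label{dg}
\|DG(v)(j,l)\|\le Ce^{\kappa k_l}|v_l|\,e^{-4\kappa|j-l|}.
\end{equation}
On the convex set $\{|v_l|\le\delta_0e^{-\kappa k_l}\}$, with $\delta_0$ small, the block row sums of $DG$ are thus at most $1/2$. Likewise $G$ is a $1/2$-contraction there for the norm $\|v\|=\max_je^{2\kappa\tau_j}|v_j|$. A companion satisfies $v=\mathcal L^{-1}\xi+G(v)$, so
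\[
\|v\|\le2\|\mathcal L^{-1}\xi\|\le C(e^{\kappa k_0}|v_0|+e^{\kappa k_n}|v_n|)\le C .
\]
This proves (a).

The contraction property also shows that the map $\Phi:y\mapsto\xi$ is injective on companions. To find its Jacobian, linearize the system before the division by $(R_j)_{ii}$. Take as new variables the variation of $v_0$ and the residuals of the $n$ linearized equations. This change has determinant one and makes the system block triangular, with diagonal blocks $D\Phi$ and the identity. Hence
\[
|\det D\Phi|=J(x)\,|\det(\mathcal L-D\mathcal N)|=J(x)\,|\det(I-DG)|.
\]
For an $L$-block, (\ref{dg}) and (a) give
\[
|\ln\det(I-DG)|\le\sum_{p\ge1}|{\rm tr}\,(DG)^p|\le C\sum_le^{\kappa k_l}|v_l|\le Ce^{\kappa L}\sum_le^{-\kappa\tau_l}\le C_L .
\]
The image of $\Phi$ is bounded, which gives the upper bound in (b). If $|\xi|\le\delta e^{-\kappa L}/C$, the map $v\mapsto\mathcal L^{-1}\xi+G(v)$ has a fixed point with $\|v\|\le\delta$. So $\Phi(T(x,\delta))$ contains a ball of that radius, which gives the lower bound.
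\end{proof}

We can now remove the levels at which hyperbolic motion lingers on the threshold.

\begin{lemma}\label{l3}
There is a set $E_1$ of dimension zero with the following property. For $c\notin E_1$ and all $L$ and $\eta>0$, there are $\rho>0$ and $n_0$ such that every marked segment, of any length $n$, satisfies
\[
\#\{j<n:\ k_j\le L,\ |g(x_j)-c|\le\rho\}\le\eta n+n_0 .
\]
\end{lemma}

\begin{proof}
Let $E_1$ be the set of levels where this fails. Two-sided marked orbits form a compact space if we also allow $k\equiv\infty$. For $c\in E_1$, take a limit of the empirical measures of violating segments with $\rho\to0$ and $n\to\infty$. It is shift invariant and gives positive mass to the closed set $\{k_0\le L,\ g(x_0)=c\}$. Some ergodic component $\mu_c$ does the same, and its marks are finite.

Let the symbol $\zeta_j$ record $s_j$, $k_j$ and the largest half-open dyadic cube of diameter at most $\delta_0e^{-\kappa k_j}$ that contains $x_j$. There are countably many symbols. Since the branches are Lipschitz, each has at most a fixed number $D$ of successors. Number these, and let $\iota_j\in\{1,\dots,D\}$ specify $\zeta_{j+1}$ given $\zeta_j$.

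Following \cite{ryabko}, let $\nu$ be a mixture, with positive weights, of all finite-order Markov measures on $\{1,\dots,D\}^{\mathbb N}$ with positive rational parameters. For every $\eta>0$ and $\mu_c$-almost every orbit,
\begin{equation}\label{univ}
\nu[\iota_0\dots\iota_{3n-1}]\ge e^{-\eta n}\mu_c[\iota_0\dots\iota_{3n-1}]\quad\text{for all large }n .
\end{equation}
Indeed, the $\mu_c$-probability decays at the entropy rate. A Markov probability decays at the cross-entropy rate, which can be brought arbitrarily close to the entropy.

For a symbol $\zeta$, let $V_n(\zeta,c)$ be the set of $\iota$-words of length $3n$ of marked orbits with $\zeta_0=\zeta$ and with $g(x_j)=c$ for some $j\in[n,2n]$. Choose $\zeta$ with $\mu_c\{\zeta_0=\zeta\}>0$. By the ergodic theorem, such a visit occurs with probability tending to one. So (\ref{univ}) gives
\begin{equation}\label{class}
\nu(V_n(\zeta,c))\ge e^{-2\eta n}\quad\text{for all }n\ge n_1,
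\end{equation}
for some $n_1$. For fixed $\eta$, this covers $E_1$ by countably many classes indexed by $(\zeta,n_1)$.

Two orbits with the same $\zeta_0$ and the same $\iota$-word are companions. By Lemma \ref{l2}(a), their values $g(x_j)$ for $n\le j\le2n$ agree within $Ce^{-2\alpha\kappa n}$. Among levels spaced more than $2Ce^{-2\alpha\kappa n}$ apart, a word therefore belongs to at most $n+1$ of the sets $V_n(\zeta,c)$. Since $\nu$ is a probability, (\ref{class}) allows at most $(n+1)e^{2\eta n}$ such levels in a class. Each class thus has dimension at most $\eta/(\alpha\kappa)$, and $\eta$ is arbitrary.
\end{proof}

Rare visits to the threshold might still be extremely close. To estimate their probability we assign weights to families of blocks. Put $\delta_L=\delta_0e^{-\kappa L}/2$. Two $L$-blocks $x,z$ are \emph{neighbors} if they have the same word and $z_0\in T(x,\delta_L)$. Then $T(z,\delta_L)\subset T(x,2\delta_L)$ and vice versa, so $J(x)$ and $J(z)$ agree up to a factor $C_L$.

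Call a time $j$ \emph{high} if $k_j>L$, and let $h(x)$ count the high times of a block. A \emph{cover} of a family $\mathcal B$ of $L$-blocks of equal length is a finite family $\mathcal Z$ of $L$-blocks in which every $x\in\mathcal B$ has a neighbor $z$ with $h(z)\le h(x)$. For $r=1,2$ define
\[
W_r(\mathcal B)=\inf_{\mathcal Z}\sum_{z\in\mathcal Z}\frac{r^{-h(z)}}{J(z)} .
\]
A \emph{greedy cover} is obtained by repeatedly choosing, among the members of $\mathcal B$ that are not neighbors of earlier choices, one with the least $h$. The process stops by compactness. Chosen blocks with the same word have disjoint tubes of any radius $\delta\le\delta_L/2$.

\begin{lemma}\label{l4}
Let $0=t_0<\dots<t_p$. Consider the $x\in\mathcal D$ whose marked orbit has at most $h$ high times in $[0,t_p]$ and restricts on each $[t_{i-1},t_i]$ to a member of a given family $\mathcal B_i$ of $L$-blocks. Their outer measure is at most $C_L^p\,r^h\prod_iW_r(\mathcal B_i)$.
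\end{lemma}

\begin{proof}
Fix covers, and assign to each such $x$ a tuple $(z_1,\dots,z_p)$ of covering neighbors. Points with the same tuple have the same word and are companions of any one of them, say $x$, on $[0,t_p]$. Since $J$ is multiplicative, their volume is at most $C_L/J(x)\le C_L^{p+1}\prod_iJ(z_i)^{-1}$. Use $\sum_ih(z_i)\le h$ and sum over the tuples.
\end{proof}

For a compact interval $I$ with rational endpoints, let $\mathcal B_n(L,I)$ consist of the $L$-blocks of length $n$ in which $s_j=1$ implies $g(x_j)\le\max I$, and $s_j=0$ implies $g(x_j)\ge\min I$. It contains the $L$-blocks of $F_c$-orbits for all $c\in I$.

\begin{lemma}\label{l5}
For $c\notin E_1$ and all $L$ and $\eta>0$, there is $I\ni c$ with $W_2(\mathcal B_n(L,I))=O(e^{\eta n})$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma \ref{l3}. Choose $I\ni c$ and $\delta\le\delta_L/2$ with $|I|+H(2\delta)^\alpha\le\rho$, and take a greedy cover. The chosen blocks whose $\delta$-tubes contain a given point $y$ have distinct words, which form a binary tree.

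Suppose the words of $z$ and $z'$ first differ at time $j$. Then $z_j$ and $z'_j$ lie within $\delta$ of the same point $y_j$ but use different branches, so $|g(z_j)-c|\le\rho$. The word of $z$ therefore passes at most $\eta n+n_0+h(z)$ forks of the tree. The sum of $2^{-\#\text{forks}}$ over the leaves of a binary tree is one. Hence
\[
\sum_z2^{-h(z)}\mathbf 1_{T(z,\delta)}(y)\le2^{\eta n+n_0}.
\]
Integrate over $X^+$ and apply Lemma \ref{l2}(b).
\end{proof}

Put $\beta=\alpha\kappa/4$. Let $\mathcal C_n(L,I,c)$ consist of the blocks in $\mathcal B_n(L,I)$ that have $|g(x_j)-c|\le e^{-\beta n}$ at some time with $\tau_j\ge n/4$. Call $(L,I)$ \emph{$\theta$-small} if $W_2(\mathcal B_n(L,I))<e^{\theta n}$ for all large $n$.

\begin{lemma}\label{l6}
There is a set $E_2$ of dimension zero such that each $c\notin E_2$ admits $\theta\in(0,1]$ with the following property. For every $\theta$-small pair $(L,I)$, we have $W_2(\mathcal C_n(L,I,c))\le e^{-\theta n}$ for all large $n$.
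\end{lemma}

\begin{proof}
Fix $\theta$ and a $\theta$-small pair, and take a cover of $\mathcal B_n(L,I)$ of weight less than $e^{\theta n}$. Divide $\mathbb R$ into intervals of length $e^{-\beta n}$. Assign to each interval the covering blocks $z$ for which some $g(z_j)$ is within $(1+H)e^{-\beta n}$ of it. At times with $\tau_j\ge n/4$, the values of $g$ on neighbors differ by at most $He^{-\beta n}$. So the assigned blocks cover $\mathcal C_n(L,I,c)$ for every $c$ in the interval.

Each block is assigned at most $Cn$ times. Hence at most $Cne^{2\theta n}$ intervals receive a weight exceeding $e^{-\theta n}$. The levels lying in such intervals for infinitely many $n$ form a set of Hausdorff dimension at most $2\theta/\beta$. The same bound holds for the union $D_\theta$ of these sets over the countably many $\theta$-small pairs. Put $E_2=\bigcap_{q\ge1}D_{1/q}$.
\end{proof}

Let $E_3$ be the countable set of values that $g$, or $g$ composed with finitely many branches, takes on a set of positive volume. From now on $c\notin E_1\cup E_2\cup E_3$ and $F=F_c$. Call a time $l$ \emph{$L$-good} for $x\in\mathcal D$ if $k_l\le L$ and
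\begin{equation}\label{good}
|g(x_j)-c|\ge L^{-1}e^{-\alpha\kappa|j-l|}\quad\text{for all }j\ge0 .
\end{equation}
The following lemma is the slow recurrence property.

\begin{lemma}\label{l7}
For almost every $x\in\mathcal D$, time $0$ is $L$-good for all large $L$, and the upper density of times that are not $L$-good tends to zero as $L\to\infty$.
\end{lemma}

\begin{proof}
Call an integer interval $[j-u,j+u]$ \emph{deep} if $|g(x_j)-c|\le e^{-2\beta u}$. We claim that for each $\gamma\in(0,1)$, almost every $x\in\mathcal D$ admits $u_0$ with the following property. For all large $N$, every disjoint family of deep intervals in $[0,N]$ with half-lengths $u\ge u_0$ has $\sum u<\gamma N$.

Take $\theta$ from Lemma \ref{l6} and put $\eta=\theta\gamma/10$. By Lemma \ref{l1} we may fix $L$ and consider only points with $k_0\le L$ that have at most $\eta N$ high times in $[0,N]$ for all large $N$. Choose $I$ by Lemma \ref{l5}. The pair $(L,I)$ is then $\theta$-small.

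Suppose a family has $\sum u\ge\gamma N$. Discard each interval for which $[j-u,j-u/2]$ or $[j+u/2,j+u]$ consists of high times. This lowers $\sum u$ by at most $2\eta N\le\gamma N/2$. In each remaining interval, choose a time that is not high in both of these parts. The two times bound a block of some length $n\in[u,2u]$, which belongs to $\mathcal C_n(L,I,c)$. We obtain $p\le N/(2u_0)$ such blocks, of total length at least $\gamma N/2$. The stretches before and between them belong to the families $\mathcal B_n(L,I)$.

For given endpoints and large $u_0$, Lemmas \ref{l4}--\ref{l6} bound the volume of these points by
\[
A^p\,2^{\eta N}e^{\eta N}e^{-\theta\gamma N/2},
\]
where $A$ does not depend on $u_0$ or $N$. If $u_0$ is large enough, both $A^p$ and the number of choices of endpoints are at most $e^{\eta N}$. The total is then at most $e^{-\theta\gamma N/10}$, and the Borel--Cantelli lemma proves the claim.

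Apply the claim with $\gamma=1/5$ and $N=2j$. It shows that for $j$ beyond some $j_0(x)$, the interval with center $j$ and half-length $\lfloor j/2\rfloor$ is not deep. Thus $|g(x_j)-c|>e^{-\beta j}$, and all deep intervals centered at $j$ have $u<j/2$. Since $c\notin E_3$, almost no orbit hits the threshold exactly. So time $0$ is $L$-good for large $L$, and times $j\le j_0$ then never violate (\ref{good}).

Now take any $\gamma$, its $u_0$, and a large $L\ge e^{2\beta u_0}$. If $l\le N$ violates (\ref{good}) at $j$, the interval with center $j$ and half-length $|j-l|+u_0$ is deep and contains $l$. Its half-length is less than $j/2$, so it lies in $[0,3N]$. By (F1) and the claim, there are at most $27\gamma N$ such times $l$ for large $N$. Lemma \ref{l1} completes the proof.
\end{proof}

It remains to pass from good times to convergent averages. Let $X_L$ be the set of points that satisfy Lemma \ref{l7}, for which time $0$ is $L$-good, and whose $L$-good times have lower density above $0.9$. These sets cover almost all of $\mathcal D$, so we fix $L$.

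Let $K$ be the set of points whose orbit stays in $X$ and satisfies (\ref{good}) with $l=0$. It is compact, every $F^j$ is continuous on it, and $x_l\in K$ at good times $l$. Fix $\delta\le\delta_L/2$ with $H\delta^\alpha<1/L$. For compact $A\subset K$ put
\[
A^{(n)}=\{y:\ \text{some }z\in A\text{ has }|F^jy-F^jz|\le\delta e^{-\kappa j}\text{ for }0\le j\le n\}.
\]
By the choice of $\delta$, such $y$ and $z$ use the same branches. The sets $A^{(n)}$ are therefore compact and decrease to $A^{(\infty)}$.

Call two bounded orbits \emph{asymptotic} if they eventually use the same branches and approach each other exponentially. Call a Borel set $Y$ of points with bounded orbits \emph{saturated} if $F(Y)\subset Y$ and $Y$ contains every point asymptotic to one of its points.

\begin{lemma}\label{l8}
For compact $A_0\subset X_L$ and $A\subset K$, saturated $Y$, and $n\ge1$,
\[
m\{x\in A_0:\ n\text{ is good},\ x_n\in A\cap Y\}\le C_L\,m\big(A_0^{(\lfloor n/2\rfloor)}\big)\,m\big(A^{(\infty)}\cap Y\big).
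\]
\end{lemma}

\begin{proof}
By inner regularity we may assume $A\subset Y$, and then $A^{(\infty)}\subset Y$. Consider the orbit blocks of length $n'$ that start in $A$ and whose two ends are good times. By (\ref{good}), all points in their $\delta$-tubes follow the same word under $F$. The tubes of a greedy cover are thus pairwise disjoint, and they lie in $A^{(\lfloor n'/2\rfloor)}$. By Lemma \ref{l2}(b), this family has $W_1\le C_Lm(A^{(\lfloor n'/2\rfloor)})$. The same holds with $A_0$ and $n$.

By Fatou's lemma, there are arbitrarily large $n'$ for which $n+n'$ is good on at least half of the set to be estimated. Apply Lemma \ref{l4} with $r=1$ to the times $0,n,n+n'$, and let $n'\to\infty$.
\end{proof}

\begin{lemma}\label{l9}
Let $Y$ be saturated and let $A_0\subset Y\cap X_L$ be compact with $m(A_0)>0$. Every limit point $\mu$ of the measures
\[
\mu_N=\frac1{N\,m(A_0)}\sum_{n<N}F^n_*(m|_{A_0})
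\]
is invariant and satisfies $\mu\{g=c\}=0$ and $\mu(Y)>0$.
\end{lemma}

\begin{proof}
A time with $|g(x_j)-c|<1/L'$ is not $L'$-good. Letting $L'\to\infty$ in Lemma \ref{l7} gives $\mu\{g=c\}=0$. Hence $F$ is continuous $\mu$-almost everywhere, and $\mu$ is invariant. Also $\mu(K)\ge0.9$.

Suppose $\mu(Y)=0$, and choose a compact $B\subset K\setminus Y$ with $\mu(B)>0.8$. Put $B_\rho=\{z\in K:{\rm dist}(z,B)\le\rho\}$. Along the convergent subsequence, $\mu_N$ eventually gives mass above $0.8$ to the open $\rho$-neighborhood of $B$. Good times have mean frequency at least $0.9$. So for some $n\ge1$, on at least half of $A_0$, time $n$ is good and $x_n\in B_\rho\cap Y$. Lemma \ref{l8} yields
\[
m(A_0)\le C_L\,m\big(B_\rho^{(\infty)}\cap Y\big)\quad\text{for all }\rho>0 .
\]
As $\rho\to0$, the sets $B_\rho^{(\infty)}$ decrease to $B^{(\infty)}$, which is disjoint from $Y$ by saturation. This contradicts $m(A_0)>0$.
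\end{proof}

\begin{proof}[Proof of the Theorem]
Consider the points with bounded orbits whose empirical measures diverge or whose spectrum does not exist. By (F3) they form a saturated set. By the theorems of Birkhoff and Oseledets, it is null for every invariant probability on $X$. Lemma \ref{l9} shows that it meets $X_L$ in zero volume. On the remaining bounded orbits, let $\Psi(x)$ be the pair formed by the limit measure and the spectrum. Preimages of Borel sets under $\Psi$ are saturated.

Let $Y$ be saturated and $A_0\subset Y\cap X_L$ compact. Infinitely many times $n$ are good on half of $A_0$. Lemma \ref{l8} with $A=K$ and $n\to\infty$ gives
\begin{equation}\label{square}
m(Y\cap X_L)\le C_L\,m(Y\cap X^+)^2 .
\end{equation}
Split the nonatomic part of $\Psi_*(m|_{X^+})$ into $q$ pieces of equal mass, and sum (\ref{square}) over their preimages. The total is at most $C_L/q$. Hence $\Psi(x)$ is one of the countably many atoms for almost every $x\in X_L$.

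Let $(\mu,\lambda)$ be an atom whose preimage $Y$ meets $X_L$ in positive volume. For this $Y$, the measures $\mu_N$ of Lemma \ref{l9} converge to $\mu$. So $\mu$ is invariant and physical, $\mu\{g=c\}=0$, and $\mu(Y)>0$. For $\mu$-almost every point, $\Psi$ consists of an ergodic measure and its spectrum. Therefore $\mu$ is ergodic with spectrum $\lambda$. Finally, (\ref{def}) implies $\liminf_N N^{-1}\sum_{j<N}e_i\ell_i(j)\ge\chi$. By (F2) the exponents are nonzero and have the signs $e_i$. This proves (B) and the last assertion of the Theorem.

Conversely, suppose (B) holds. The pair $(x_j,Q_j)$ evolves by a map that is continuous off the threshold. Every limit point $\hat\mu$ of its empirical measures projects to $\mu$ and is therefore invariant. By (F2), $\int\ell\,d\hat\mu$ is a permutation $\lambda^*$ of the spectrum, the same for all $\hat\mu$. The Birkhoff average of $\ell$ is $\hat\mu$-almost everywhere a permutation of the spectrum too. All permutations have the same Euclidean length, so strict convexity forces this average to equal $\lambda^*$.

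It follows that $\int|\lambda(0,w)-\lambda^*|\,d\hat\mu\to0$ as $w\to\infty$. These integrals are nonincreasing along $w=2^p$ and are continuous on the compact set of limit points $\hat\mu$. By Dini's theorem the convergence is uniform. Markov's inequality then gives (\ref{def}) with $\chi=\frac12\min_i|\lambda_i^*|$.
\end{proof}

We now show that the exceptional set cannot be omitted. On $\mathbb R\times\mathbb T$, take the area-contracting branches
\[
f_s(y,\varphi)=\big((y+4s)/5,\ (2+s)\varphi\bmod1\big).
\]
Every orbit is definite, since its local exponents are $-\ln5$ and either $\ln2$ or $\ln3$. The two maps of $y$ generate a Cantor set $S\subset[0,1]$ of length zero, and both send gaps of generation $n$ to gaps of generation $n+1$. Choose a binary sequence $(\omega_n)$ without a limiting frequency. Put $g=(-1)^{\omega_n}{\rm dist}(y,S)$ on gaps of generation $n$, and $g=0$ elsewhere. This function is Lipschitz. At $c=0$, almost every orbit in the strip $0\le y\le1$ follows a tail of $(\omega_n)$. Neither the mean of $y$ nor the positive exponent converges, although the motion is chaotic on every window.

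The class also contains families with the two end states reported in \cite{kpg11}. On $\mathbb R^3\times\mathbb T$, take
\[
f_s(y,\varphi)=\big(\rho_sy+b_s(\varphi),\ q_s\varphi\bmod1\big),\qquad q_0=3,\quad q_1=21,
\]
with smooth $b_s$ and any bounded H\"older $g$. At the pulse rate of $3$~Hz, the positive exponents of the branches are $3\ln3\approx3.3$~s$^{-1}$ and $3\ln21\approx9.1$~s$^{-1}$. Choose $\rho_s\in(0,1)$ to give the reported divergences of $-145$ and $-70$~s$^{-1}$. The derivatives are triangular, so every orbit is bounded and definite. For $P\notin E$, almost every orbit therefore has a limiting fraction $p$ of steps with $s=1$, and in units of s$^{-1}$ its largest exponent and divergence are
\[
\lambda_1=3\,[(1-p)\ln3+p\ln21],\qquad \Lambda=-145(1-p)-70p .
\]
This family is an illustration and is not derived from the physics of the droplet.

Finally, the detachment pulse may also change the branches. Let $f_{0,P}$, $f_{1,P}$ and $g_P$ satisfy our assumptions for each $P$ and be jointly Borel in $(P,x)$. Let detachment occur when $g_P(x)\le c$, where $c$ is now a material constant. Consider the triples $(P,c,x)$ with a bounded definite orbit whose empirical measures diverge or whose spectrum does not exist. They form a Borel set, and by the Theorem its section at each $P$ is null. By Fubini's theorem, for almost every $c$ and almost every power $P$, almost every bounded definite orbit is stationary and has a spectrum.

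\section{Summary}

We have shown that in threshold models with two smooth branches, for all levels outside a set of Hausdorff dimension zero, almost every bounded orbit with definite windowed exponents is governed by an ergodic physical measure. Its Lyapunov spectrum exists, in the intermittent regime as well as at the two ends of the transition. Definiteness is also necessary for this conclusion with nonzero exponents, and exceptional levels can be truly nonstationary.

For laser droplet generation, this restricts the possible meaning of the intermediate phase. By (B), every bounded statistic of a sliding window of fixed length has a limiting distribution, provided it is continuous $\mu$-almost everywhere. If the signal depends continuously on the state within each branch, this includes the longest diagonal line of a recurrence plot, for all but countably many recurrence radii. Jumps of this statistic between windows are then samples from one fixed distribution. Lasting nonstationarity over an interval of powers would require the windowed exponents to lose their definite signs, or the process to leave our class, for instance through parameter drift.

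We have not verified condition (\ref{def}) for the apparatus, and finite data can only support it. Nor do we obtain rates of convergence or finiteness of the number of physical measures, which the uniformly hyperbolic theory provides under its stronger hypotheses \cite{chernov,dl,bg}. The result does indicate what to measure next, namely the signs of the windowed Lyapunov exponents at intermediate detachment pulse powers.

\end{document}
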